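\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.3cm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\R{\mathbb{R}}
\newcommand\Acal{\mathcal{A}}
\newcommand\Bcal{\mathcal{B}}
\newcommand\Ecal{\mathcal{E}}
\newcommand\Gcal{\mathcal{G}}
\newcommand\Lcal{\mathcal{L}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\Rcal{\mathcal{R}}
\newcommand\bp{\mathbf{p}}
\newcommand\bx{\mathbf{x}}
\newcommand\one{\mathbf{1}}
\newcommand\wt{\widetilde}
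\newcommand\CH{\mathrm{CH}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}

\title[Schwarz--Pick lemma and Gromov hyperbolic groups]
{Schwarz--Pick lemma for minimal surfaces\\ and Gromov hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\noindent{\bf Abstract}\ \
Conformal minimal discs define a Kobayashi-type pseudometric on every Riemannian manifold. We determine the homotopy types of the compact Riemannian manifolds, with strictly convex or empty boundary, which are hyperbolic for this pseudometric. They are exactly the classifying spaces of torsion-free Gromov hyperbolic groups. More precisely, the product of a compact manifold $M$ with a ball of large dimension carries such a Riemannian metric if and only if $M$ is aspherical and $\pi_1(M)$ is Gromov hyperbolic. The main step realizes every torsion-free hyperbolic group as the fundamental group of a compact Riemannian manifold with strictly convex boundary whose universal cover carries a bounded vector field expanding area in every tangent $2$-plane.

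\smallskip
\noindent{\bf Keywords}\ \ minimal surface, Schwarz--Pick lemma, minimal metric, hyperbolic group

\smallskip
\noindent{\bf MSC (2020):}\ Primary: 53A10, 20F67; Secondary: 32Q45, 53C42
\end{quote}

\section{Introduction}\label{sec:intro}

In this paper we determine, up to multiplication by a ball, which compact manifolds are hyperbolic with respect to conformal minimal discs; see Theorem \ref{th:main}. We first state the answer on the level of fundamental groups. A compact Riemannian manifold will be called \emph{convex} if its boundary is strictly convex or empty. An \emph{entire minimal surface} is a nonconstant conformal harmonic map defined on $\C$.

\begin{theorem}\label{th:groups}
A group is the fundamental group of a compact convex Riemannian manifold containing no entire minimal surface if and only if it is torsion-free and Gromov hyperbolic. The interior of such a manifold is complete hyperbolic in the minimal metric.
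\end{theorem}

The minimal metric was introduced by Forstneri\v c and Kalaj \cite{FK}. Their sharp Schwarz--Pick lemma identifies it on the Euclidean ball with the Cayley--Klein metric, and they proposed to develop the resulting notion of hyperbolicity on Riemannian manifolds. The idea of such a metric also appears in Gromov's paper \cite{Gr91}. Euclidean domains were studied by Drinovec Drnov\v sek and Forstneri\v c \cite{DF} and by Fiacchi \cite{Fi}. In the Riemannian setting, Gaussier and Sukhov \cite{GS1,GS2,GS3} established the basic properties of the metric, boundary estimates, a version of Brody's lemma, and the hyperbolicity of negatively curved manifolds. A basic question is which manifolds admit a hyperbolic structure of this kind.

Two obstructions are known for closed manifolds. Sacks and Uhlenbeck \cite{SU} found a minimal sphere whenever the manifold is not aspherical. An entire minimal surface also exists whenever the fundamental group is not Gromov hyperbolic; this goes back to Gromov \cite[\S 6.8]{Gr87} and to unpublished work of Kleiner. The ``only if'' part of Theorem \ref{th:groups} is therefore essentially known. We include a proof which allows a boundary.

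The new result is that there are no further obstructions. The compact examples that we know from the literature come from curvature conditions. To obtain Theorem \ref{th:groups} from negative curvature, one would need a strong positive answer to Gromov's question whether every hyperbolic group acts geometrically on a CAT$(-1)$ space \cite[p.\ 193]{Gr93}. A recent preprint \cite{OAI} constructs a torsion-free hyperbolic group with no geometric action even on a CAT$(0)$ space. Weaker forms of convexity are available for all hyperbolic groups, such as the convex bicombings of Descombes and Lang \cite{DL}, but the spaces involved are not Riemannian. Theorem \ref{th:field} shows that the consequence of negative curvature which controls minimal surfaces can be realized for every torsion-free hyperbolic group, on a smooth Riemannian manifold.

The construction starts from a simple observation. If the differential of a self-map $T$ of a Euclidean space has trace norm less than $2$, then the vector field $x-T(x)$ expands area in every $2$-plane. In Section \ref{sec:measures} we find such a map on probability measures on the group. The estimate holds in the norm dual to the Lipschitz norm, which is not Euclidean. In Section \ref{sec:Hilbert} we remedy this by making the inner product a part of the state, so that it is carried along by the flow. This gives an infinite dimensional Riemannian model, which is cut down to finite dimension in Section \ref{sec:finite}.

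Several ingredients have precedents. Measures on geodesics towards a base point were used by Adams \cite{Ad} and Mineyev \cite{Mi}. The inverse of a weighted graph Laplacian serves as a Riemannian metric on measures in the work of Maas \cite{Ma}. Minimal surfaces in quotients of the regular representation of a hyperbolic group were studied by Song \cite{So}. The finite dimensional approximation is in the spirit of \cite{GIP}.

The results are stated in Section \ref{sec:results}, the analytic criteria are collected in Section \ref{sec:Schwarz}, and Theorem \ref{th:main} is proved in Section \ref{sec:proof}. Our method increases the dimension, and it does not decide which closed manifolds are hyperbolic without stabilization; see Problem \ref{prob:closed}.

\section{The main results}\label{sec:results}

Manifolds are smooth and connected, and Riemannian manifolds have dimension at least three. We write $bN$ and $\mathring N$ for the boundary and the interior of $N$, and $\wt N$ for its universal cover. Let $\CH(\D,N)$ be the set of conformal harmonic maps from the unit disc to $N$; branch points are allowed. The \emph{minimal metric} of $\mathring N$ is
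\[
	\Gcal_N(x,v)=\inf\bigl\{1/r>0:\ \exists f\in\CH(\D,\mathring N),\ f(0)=x,\ f_x(0)=rv\bigr\}.
\]
It is locally bounded \cite{GS1}, and integration along paths gives a pseudodistance $\rho_N$. As in \cite{FK}, $\mathring N$ is \emph{hyperbolic} if $\rho_N$ is a distance, and \emph{complete hyperbolic} if this distance is complete.

\begin{theorem}\label{th:main}
The following are equivalent for a compact manifold $M$, with or without boundary.
\begin{enumerate}[\rm (a)]
\item $M$ is aspherical and $\pi_1(M)$ is Gromov hyperbolic.
\item For every large $k$, the manifold $M\times\overline\B{}^k$, with its corners rounded, carries a convex Riemannian metric for which its interior is complete hyperbolic.
\item $M$ is homotopy equivalent to a compact convex Riemannian manifold containing no entire minimal surface.
\end{enumerate}
\end{theorem}

Given a vector field $X$ on $(N,g)$ and a tangent $2$-plane $\Lambda$ with orthonormal basis $v_1,v_2$, set
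\[
	\dv_\Lambda X=g(\nabla_{v_1}X,v_1)+g(\nabla_{v_2}X,v_2)=\tfrac12\tr_\Lambda \Lcal_Xg ,
\]
where $\Lcal$ is the Lie derivative. This is the rate at which the flow of $X$ expands area in $\Lambda$. The following is the central result of the paper.

\begin{theorem}\label{th:field}
For every torsion-free Gromov hyperbolic group $\Gamma$ there are a compact convex Riemannian manifold $N$, with $\pi_1(N)=\Gamma$ and $\wt N$ contractible, and a bounded smooth vector field $X$ on $\wt N$ such that
\[
	\dv_\Lambda X\ge 1\quad\text{for every tangent $2$-plane }\Lambda.
\]
\end{theorem}

In real hyperbolic space, the gradient of a Busemann function has this property. The field $X$ is not $\Gamma$-invariant but the metric is, so one metric must be adapted to all translates of $X$ at once.

Averaging over coordinate $2$-planes shows that the divergence of $X$ along any $j$-plane with $j\ge2$ is at least $j/2$. The divergence theorem then gives the following corollary, in which no stability or minimizing property is assumed.

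\begin{corollary}
Every compact minimal submanifold $\Sigma\subset\wt N$ of dimension at least two satisfies $\Vol(\Sigma)\le \sup|X|\cdot\Vol(b\Sigma)$.
\end{corollary}

We also obtain a counterpart of the distance-decreasing property in \cite[Theorem 2.6]{FK}.

\begin{corollary}\label{cor:SP}
Let $M$ be a compact aspherical manifold with Gromov hyperbolic fundamental group. For large $k$, the manifold $\mathring M\times\R^k$ carries a complete Riemannian metric of bounded geometry such that every conformal harmonic map into it from a hyperbolic conformal surface, with its Poincar\'e metric, is distance-decreasing.
\end{corollary}

\begin{remark}
Applied to the group of \cite{OAI}, Theorem \ref{th:groups} gives a compact convex manifold with complete hyperbolic interior which is not homotopy equivalent to any compact convex manifold of nonpositive curvature. That preprint is not used in our proofs.
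\end{remark}

\section{The Schwarz lemma on convex manifolds}\label{sec:Schwarz}

Let $N$ be compact and convex. We extend it to a complete manifold $N^+$ by attaching $bN\times[0,\infty)$ with a metric $dt^2+g_t$, where $\partial_tg_t>0$ and $g_t=e^{2t}g_\infty$ for $t\ge1$. Then $N^+$ has bounded geometry, and its curvature tends to $-1$ at infinity. Define a bounded smooth function on $N^+$ by $\varphi=0$ on $N$ and
\begin{equation}\label{eq:phi}
	\varphi=\int_0^t e^{-2/s-s/2}\,ds\quad\text{on } bN\times(0,\infty).
\end{equation}
We have $\Hess\varphi=\varphi''dt^2+\frac12\varphi'\partial_tg_t$, with $\varphi''>0$ for $0<t<2$ and $\varphi''>-\varphi'/2$ for all $t>0$. Hence $\varphi$ is convex near $N$, and outside $N$ its Hessian has positive trace on every $2$-plane. In particular, $\varphi\circ f$ is subharmonic for every conformal harmonic map $f$.

The next proposition combines standard arguments; compare \cite{Br,DF,GS2,GS3}.

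\begin{proposition}\label{prop:criteria}
The following are equivalent for a compact convex manifold $N$.
\begin{enumerate}[\rm (i)]
\item $N$ contains no entire minimal surface.
\item There is a constant $C_0$ such that $\|df_z\|\le C_0/(1-|z|^2)$ for all $f\in\CH(\D,N^+)$ and $z\in\D$.
\item $\mathring N$ is complete hyperbolic.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). If (ii) fails, Brody's reparametrization gives conformal harmonic maps $f_j$ into $N^+$, defined on discs exhausting $\C$, with $\|df_j\|\le2$ and $\|(df_j)_0\|=1$. Suppose that $f_j(0)$ tends to infinity. Then $f_j$ eventually maps any fixed disc into the region of curvature at most $-1/2$, and this contradicts the Ahlfors--Schwarz lemma. So a subsequence converges, by elliptic estimates, to an entire minimal surface $f$ in $N^+$. The bounded subharmonic function $\varphi\circ f$ is constant. Its value cannot be positive since $f$ is nonconstant. Thus $f(\C)\subset N$.

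(ii)$\Rightarrow$(iii). This is clear if $bN=\varnothing$. Otherwise choose a defining function $\tau$ for $bN$, positive on $\mathring N$, with $\Hess\tau\le-g$ on a collar. Let $f\in\CH(\D,\mathring N)$, $u=\tau\circ f$ and $\lambda=|f_x|$. By (ii) there is a fixed $r>0$ such that, when $u(0)$ is small, $f$ maps $4r\D$ into the collar. There we have $-C\lambda^2\le\Delta u\le-2\lambda^2$. As $u>0$, Green's formula gives $\int_{2r\D}\lambda^2\le Cu(0)$. Bochner's formula and (ii) give $\Delta\lambda^2\ge-C\lambda^2$, so $\lambda^2\le Cu(0)$ on $r\D$ by the mean value inequality. Thus $u>0$ and $|\Delta u|\le Cu(0)$ on $r\D$, which implies $|\nabla u(0)|\le Cu(0)$. When $u(0)$ is not small, this bound follows directly from (ii). Hence
\[
	\Gcal_N(x,v)\ge c\,\bigl(|v|+|d\tau_x(v)|/\tau(x)\bigr),
\]
and (iii) follows.

(iii)$\Rightarrow$(i). By the maximum principle an entire minimal surface in $N$ does not meet $bN$, and $\rho_N$ vanishes on its image.
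\end{proof}

\begin{definition}
Let $N$ be a compact Riemannian manifold, not necessarily convex. A smooth vector field $X$ on $\wt N$ is \emph{expanding} if $X$ and $\nabla X$ are bounded and, for some $c>0$, we have $\dv_\Lambda X\ge c$ for all $2$-planes $\Lambda$ and $g(X,\nu)\ge c$ on $b\wt N$. Here $\nu$ is the outer unit normal.
\end{definition}

\begin{lemma}\label{lem:expanding}
If $X$ is expanding for $(N,g)$, then it is also expanding for a convex metric on $N$ conformal to $g$. For this metric, $N$ contains no entire minimal surface.
\end{lemma}

\begin{proof}
The field $X$ decreases the distance to $b\wt N$ on a uniform collar. Let $\omega$ be a nonincreasing function of the distance to $bN$, supported in this collar, with $\partial_\nu\omega$ large on $bN$. Then $e^{2\omega}g$ is convex. The change of metric adds $2X\omega\ge0$ to $\dv_\Lambda X$, so $X$ remains expanding.

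Suppose that $f:\C\to\wt N$ is an entire minimal surface. Let $a(r)$ be the area of $f$ on $r\D$ and $l(r)$ the length of its boundary. The divergence theorem gives $a\le Cl$, and the Cauchy--Schwarz inequality gives $l^2\le2\pi ra'$. Hence $(-1/a)'\ge c/r$ for all $r>0$. This is impossible since $\int_1^\infty dr/r=\infty$.
\end{proof}

\section{Moving measures towards the identity}\label{sec:measures}

In this section and the next, $\Gamma$ is an infinite torsion-free hyperbolic group with identity $e$ and a word metric $d$. We write $|x|=d(e,x)$ and denote closed balls by $B(x,r)$. Let
\[
	(x|y)_w=\tfrac12\bigl(d(w,x)+d(w,y)-d(x,y)\bigr),\qquad (x|y)=(x|y)_e,
\]
and fix $\delta\ge1$ such that for all $x,y,z,w\in\Gamma$,
\begin{equation}\label{eq:hyp}
	(x|y)_w\ge\min\{(x|z)_w,(z|y)_w\}-\delta.
\end{equation}

For functions $\mu,f$ on $\Gamma$ we write $\mu(f)=\sum_x\mu(x)f(x)$, and $\one_a$ is the unit mass at $a$. Let $\Pcal$ be the set of probability measures on $\Gamma$ with finite second moment. A \emph{centre} of $\mu\in\Pcal$ is a point $o\in\Gamma$ minimizing $\mu(d(o,\cdot)^2)$, and $\sigma(\mu)^2$ is the minimal value. For signed measures of total mass one, put
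\[
	\|\alpha-\mu\|=\sup\{|\alpha(f)-\mu(f)|: f\text{ is $1$-Lipschitz}\}.
\]
Let $\Acal$ be the set of finitely supported signed measures $\alpha$ of total mass one such that $\|\alpha-\mu\|<1$ for some $\mu\in\Pcal$. Given an integer $L\ge56\delta$, set
\[
	R=7L,\qquad E=\{(a,b)\in\Gamma^2:0<d(a,b)\le2L\},\qquad \xi_{ab}=\frac{\one_a-\one_b}{d(a,b)}.
\]

\begin{proposition}\label{prop:target}
If $L$ is large enough, there are maps $\Phi:\Acal\to\Pcal$ and $\Psi:\Acal\to[0,\infty)^E$ with the following properties, whenever $\alpha\in\Acal$, $\mu\in\Pcal$ and $\|\alpha-\mu\|<1$.
\begin{enumerate}[\rm (a)]
\item Near $\alpha$, the pair $(\Phi,\Psi)$ is a smooth function of a bounded number of the quantities $\alpha(f)$ with $f$ $1$-Lipschitz, and its derivatives of each order are bounded independently of $\alpha$. The support of $\Phi(\alpha)$ and all pairs $(a,b)$ with $\Psi_{ab}(\alpha)>0$ lie in one set of diameter at most $2L$.
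\item We have $\sum_E\Psi_{ab}(\alpha)\le1.1$, and there are $1$-Lipschitz functions $f_{ab}$, depending on $\alpha$, with
\[
	d\Phi_\alpha(v)=\sum_{(a,b)\in E}\Psi_{ab}(\alpha)\,v(f_{ab})\,\xi_{ab}.
\]
\item If $\sigma(\mu)\le R$ and $o$ is a centre of $\mu$, then $\Phi(\alpha)$ is supported in $B(o,R)$.
\item Either $(\Phi(\alpha),\Psi(\alpha))=(\one_e,0)$, or $\mu(|\cdot|)\ge L$ and $\Phi(\alpha)(|\cdot|)\le\mu(|\cdot|)-L/2$.
\end{enumerate}
\end{proposition}

In a tree, one should think of $\Phi(\mu)$ as the point reached by moving the barycentre of $\mu$ a distance comparable to $L$ towards $e$. That map is $1$-Lipschitz and its differential has rank one. Part (b) is what remains of these two facts in general.

We locate a measure by means of the cones $C(z)=\{y:(y|z)\ge|z|-\delta\}$ and the functions
\[
	s_z(x)=\sup_{y\in C(z)}\bigl(|y|-d(x,y)\bigr)-|z|,\qquad z\in\Gamma.
\]

\begin{lemma}\label{lem:cones}
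\begin{enumerate}[\rm (i)]
\item The function $s_z$ is $1$-Lipschitz and $s_z(x)\le|x|-|z|$, with equality for $x\in C(z)$.
\item If $z'$ lies on a geodesic from $e$ to $z$ and $|z|-|z'|=L$, then $s_{z'}\ge s_z+L$.
\item If $|z|=|z'|$ and $d(z,z')>6\delta$, then $s_z+s_{z'}\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the triangle inequality. In (ii), we have $(z|z')=|z'|$, so \eqref{eq:hyp} gives $C(z)\subset C(z')$. In (iii), let $y\in C(z)$ and $y'\in C(z')$. Then
\[
	|z|-3\delta>(z|z')\ge\min\{|z|-\delta,(y|y')\}-2\delta,
\]
so $(y|y')<|z|$. Therefore $|y|-d(x,y)+|y'|-d(x,y')\le2(y|y')<2|z|$ for every $x$.
\end{proof}

\begin{lemma}\label{lem:centre}
Let $o$ be a centre of $\mu\in\Pcal$, where $\sigma(\mu)\le R$.
\begin{enumerate}[\rm (i)]
\item If $z$ lies on a geodesic from $e$ to $o$ and $|o|-|z|\ge L$, then $\mu(s_z)\ge|o|-|z|-3L$.
\item If $\mu(s_z)>0$, then $d(o,z)\le\max\{3L,|o|-|z|\}+4\delta$.
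\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=d(o,\cdot)$. Given $o'$ with $d(o,o')=L$, let $\Omega=\{x:(x|o')_o\ge L-2\delta\}$. Let $D^\pm$ equal $D$ on $\Omega$ and $-D$ elsewhere. We have $d(o',\cdot)\le D-(L-4\delta)$ on $\Omega$, and $d(o',\cdot)\le D+L$ everywhere. Since $o$ is a centre, squaring and integrating gives $0\le-2L\mu(D^\pm)+8\delta R+L^2$. As $L\ge56\delta$, it follows that
\begin{equation}\label{eq:balance}
	\mu(D^\pm)\le L.
\end{equation}

(i) Take $o'$ on the given geodesic, so that $(e|o')_o=L$. If $x\notin\Omega$, then \eqref{eq:hyp} gives $(x|e)_o<L$. Thus $(x|o)=|o|-(x|e)_o>|z|$, and $x\in C(z)$ by \eqref{eq:hyp}. Hence
\[
	s_z(x)=|x|-|z|\ge|o|-|z|+D(x)-2L.
\]
For $x\in\Omega$ we use $o\in C(z)$, which gives $s_z(x)\ge|o|-|z|-D(x)$. So $s_z\ge|o|-|z|-2L-D^\pm$ everywhere, and \eqref{eq:balance} applies.

(ii) If $(o|z)\ge|z|-2\delta$, then $d(o,z)\le|o|-|z|+4\delta$. We may therefore assume that $(o|z)<|z|-2\delta$ and $d(o,z)\ge L+2\delta$. For $y\in C(z)$, \eqref{eq:hyp} gives $(o|y)\le(o|z)+\delta$. Consequently
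\begin{align*}
	|y|-d(o,y)-|z|&=2(o|y)-|o|-|z|\le2\delta-d(o,z),\\
	(y|z)_o&=|o|+(y|z)-(o|y)-(o|z)\ge d(o,z)-2\delta\ge L.
\end{align*}
Take $o'$ on a geodesic from $o$ to $z$. Then $(y|o')_o\ge L-\delta$. For $x\notin\Omega$ this forces $(x|y)_o<L$, so $d(x,y)\ge d(o,y)+D(x)-2L$. For $x\in\Omega$ we use $d(x,y)\ge d(o,y)-D(x)$. Thus $s_z\le2\delta-d(o,z)+2L+D^\pm$. By \eqref{eq:balance} and $\mu(s_z)>0$ we get $d(o,z)<3L+2\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:target}]
Let $\Sigma_k=\{z:|z|=kL\}$ and $t_z=\alpha(s_z)$. Call $z$ \emph{active} if $t_z>1$; in that case $\mu(s_z)>0$. By Lemma \ref{lem:cones}, only finitely many $\Sigma_k$ contain active points, and the active points of $\Sigma_k$ have mutual distances at most $6\delta$. Their number is therefore at most $n_0=\#B(e,6\delta)$. If $z'\in\Sigma_{k-1}$ lies on a geodesic from $e$ to $z\in\Sigma_k$, then
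\begin{equation}\label{eq:ancestor}
	t_{z'}\ge t_z+L-2.
\end{equation}
Hence the active points of $\Sigma_{k-1}\cup\Sigma_k$ form a set of diameter at most $L+6\delta$.

Fix smooth nondecreasing functions $\zeta,\chi:\R\to[0,1]$ which vanish on $(-\infty,1]$, such that $\zeta=1$ on $[2,\infty)$, $\chi=1$ on $[1.97,\infty)$, and $\chi'\le1.04$. Let $h(t)=\zeta(t)e^{t/\sqrt L}$. For $k\ge1$ put
\[
	Z_k=\sum_{z\in\Sigma_k}h(t_z),\qquad u_k=\sqrt L\,\log Z_k\in[-\infty,\infty),\qquad \chi_k=\chi(u_k/L).
\]
When $Z_k>0$, define measures on $\Sigma_k$ by $\nu_k(z)=h(t_z)/Z_k$ and $q_k(z)=h'(t_z)/Z_k$. Let $\bar q_k$ be the total mass of $q_k$. Finally, set $\chi_0=1$, $\nu_0=\one_e$, and
\[
	\Phi(\alpha)=\sum_{k\ge0}(\chi_k-\chi_{k+1})\,\nu_k .
\]

If $u_k\ge L$, then some $z\in\Sigma_k$ satisfies
\begin{equation}\label{eq:big}
	t_z\ge L-\sqrt L\log n_0.
\end{equation}
For large $L$ and $k\ge2$, \eqref{eq:ancestor} then gives $u_{k-1}\ge1.98L$. So there are two cases. If $u_k<L$ for all $k\ge1$, then $\Phi=\one_e$ near $\alpha$. Otherwise let $k$ be the largest index with $u_k\ge L$. Near $\alpha$ we have $\chi_j=1$ for $j<k$ and $\chi_j=0$ for $j>k$, so
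\begin{equation}\label{eq:local}
	\Phi=(1-\chi_k)\nu_{k-1}+\chi_k\nu_k.
\end{equation}
In both cases $\Phi(\alpha)\in\Pcal$.

Differentiation gives
\begin{align*}
	d\chi_k(v)&=L^{-1/2}\chi'(u_k/L)\sum_c q_k(c)\,v(s_c),\\
	d\nu_k(v)&=\sum_{a,b}q_k(a)\nu_k(b)\,v(s_a)\,(\one_a-\one_b).
\end{align*}
We also have $\nu_k-\nu_{k-1}=\sum_{a,b}\nu_k(a)\nu_{k-1}(b)(\one_a-\one_b)$. Thus the formula in (b) holds, with each $f_{ab}$ a convex combination of functions $s_c$, if we define
\[
	\Psi_{ab}=d(a,b)\sum_{k\ge1}\Bigl(L^{-1/2}\chi'(u_k/L)\,\bar q_k\,\nu_k(a)\nu_{k-1}(b)
	+(\chi_k-\chi_{k+1})\,q_k(a)\nu_k(b)\Bigr).
\]
Terms with $u_k<L$ are understood to be zero. When $u_k\ge L$ we have
\[
	\bar q_k\le\bar q:=L^{-1/2}+Cn_0e^{-\sqrt L},
\]
with $C$ depending only on $\zeta$. At most one $k$ has $\chi'(u_k/L)\ne0$, so
\[
	\sum_E\Psi_{ab}\le1.04\,(L+6\delta)L^{-1/2}\bar q+6\delta\bar q.
\]
The right hand side tends to $1.04$ as $L\to\infty$. This proves (b).

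Locally, $\Phi$ and $\Psi$ involve only the numbers $t_z$ for those $z$ in two consecutive spheres which satisfy $\mu(s_z)>0$. There are at most $2n_0$ of them. Where $Z_j\ge1$, each derivative of $Z_j$ in these variables is bounded by a multiple of $Z_j$. Together with the diameter bound, this proves (a).

To prove (c), let $z\in\Sigma_j$ lie in the support of $\Phi(\alpha)$. Then $\chi_{j+1}<1$, so $t_y<2L$ and $\mu(s_y)<2L+1$ for all $y\in\Sigma_{j+1}$. If $|o|\ge(j+2)L$, we apply Lemma \ref{lem:centre}(i) to the point of $\Sigma_{j+1}$ on a geodesic from $e$ to $o$. In every case we obtain $|o|-|z|\le6L$. Either $z=e$, or $z$ is active and Lemma \ref{lem:centre}(ii) applies. Hence $d(o,z)\le6L+4\delta\le R$.

For (d), the first of the two cases above gives $(\Phi,\Psi)=(\one_e,0)$. In the second, \eqref{eq:big} and Lemma \ref{lem:cones}(i) give $\mu(|\cdot|)-kL\ge L/2$ for large $L$, while $\Phi(\alpha)(|\cdot|)\le kL$ by \eqref{eq:local}.
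\end{proof}

\section{A model in Hilbert space}\label{sec:Hilbert}

Fix $L$ as in Proposition \ref{prop:target}. The group $\Gamma$ acts unitarily on the real Hilbert space $H=\ell^2(\Gamma)\oplus\ell^2(E)$. For $o\in\Gamma$, let $K_o$ be the set of pairs $(\mu,m)$ with $\mu\in\Pcal$ and
\[
	\mu(d(o,\cdot)^2)\le R^2,\qquad \sum_Em_{ab}\le1.1,\qquad 0\le m_{ab}\le1.1\,\mu(B(a,2L)).
\]
By Chebyshev's inequality, the mass of $\mu$ outside $B(o,s)$ tends to zero as $s\to\infty$, uniformly on $K_o$. By the last condition, so does the mass of $m$ on pairs not contained in $B(o,s)$. Hence $K_o$ is a compact convex subset of $H\setminus\{0\}$. Set
\[
	K=\bigcup_{o\in\Gamma}K_o=\Gamma K_e,\qquad U_s=\{\bx\in H:\dist(\bx,K)<s\}.
\]
Note that $(\mu,m)\in K$ belongs to $K_o$ for every centre $o$ of $\mu$.

As $\gamma\to\infty$ in $\Gamma$, we have $\langle\gamma\bp,\bp'\rangle\to0$ uniformly for $\bp,\bp'\in K_e$. Since $\Gamma$ is torsion-free, it follows that for small $s$ every $\gamma\neq e$ moves every point of $U_s$ by at least a fixed distance. It also follows that a small ball in $U_s$ comes close to only finitely many of the sets $K_o$. Thus $U_s/\Gamma$ is a Hilbert manifold, and every point of $U_s$ has a nearest point in $K$.

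For $m\in\ell^2(E)$ define a compact symmetric operator $Q_m$ on $\ell^2(\Gamma)$ by
\[
	\langle Q_mf,f\rangle=\sum_Em_{ab}\langle\xi_{ab},f\rangle^2 .
\]
It depends linearly and continuously on $m$.

Lipschitz functions do not define continuous functionals on $\ell^2(\Gamma)$, so we need a truncation.

\begin{lemma}\label{lem:truncation}
There are $r_0>0$ and an equivariant map $\Rcal$ into $\Acal$, defined at all $x\in\ell^2(\Gamma)$ with $|x-\mu|<r_0$ for some $(\mu,m)\in K$, such that the following hold for these $x,\mu,m$ and for every $1$-Lipschitz function $f$.
\begin{enumerate}[\rm (i)]
\item $\|\Rcal(x)-\mu\|<1$.
\item The function $x\mapsto\Rcal(x)(f)$ is smooth, and its derivatives of each positive order are bounded independently of $x$ and $f$.
\item Its gradient $\hat f\in\ell^2(\Gamma)$ at $\mu$ satisfies $\langle Q_m\hat f,\hat f\rangle\le1.15$.
\end{enumerate}
\end{lemma}

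\begin{proof}
Fix a smooth $\theta:\R\to[0,1]$ equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. For a large number $S$ put
\[
	\omega_a(b)=\max\{0,1-d(a,b)/S\},\qquad c_x(a)=\theta(x(\omega_a)),\qquad \Rcal(x)=\frac{c_x\,x}{x(c_x)}.
\]
Let $(\mu,m)\in K_o$. Then $|\mu(\omega_a)-\omega_a(o)|\le R/S$. If $S$ is large and $r_0=r_0(S)$ is small, it follows that $c_x=1$ on $B(o,S/4)$ and $c_x=0$ outside $B(o,S)$. So $\Rcal(x)$ depends only on the restriction of $x$ to $B(o,2S)$. Chebyshev's inequality gives $\mu(c_\mu)\to1$ and $\|\Rcal(\mu)-\mu\|\to0$ uniformly as $S\to\infty$. This proves (i) and (ii), since $\Rcal(x)$ has mass one and we may subtract $f(o)$ from $f$.

For (iii), normalize $f$ by $\Rcal(\mu)(f)=0$. Then $|f(o)|\le R+1$ and $\mu(|f|)\le2R+1$, and
\[
	\hat f=\frac1{\mu(c_\mu)}\Bigl(c_\mu f+\sum_a\theta'(\mu(\omega_a))\,\mu(a)f(a)\,\omega_a\Bigr).
\]
The sum has Lipschitz constant $O(1/S)$. The function $c_\mu$ also has Lipschitz constant $O(1/S)$, and $|f|\le2S$ on its support. Therefore the Lipschitz constant of $\hat f$ is bounded independently of $S$, and on $B(o,S/4)$ it is at most $1+o(1)$. The mass of $m$ on pairs not contained in this ball tends to zero. Hence $\langle Q_m\hat f,\hat f\rangle\le1.1+o(1)$, uniformly as $S\to\infty$.
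\end{proof}

For $\bx=(x,m')\in U_{r_0}$ define
\[
	T(\bx)=\bigl(\Phi(\Rcal(x)),\Psi(\Rcal(x))\bigr),\qquad W(\bx)=T(\bx)-\bx.
\]
The vector field $W$ is smooth and bounded, with bounded derivatives of each order. It is not $\Gamma$-invariant. Parts (a)--(c) of Proposition \ref{prop:target} give the following property:
\begin{equation}\label{eq:star}
\begin{gathered}
	\text{if $\bp=(\mu,m)\in K$, $o$ is a centre of $\mu$, and $|\bx-\bp|<r_0$,}\\
	\text{then $\bp$ and $T(\bx)$ both lie in the convex set $K_o$.}
\end{gathered}
\end{equation}

Given $\eta,\beta>0$, let $A_m=Q_m+\eta I$. For small $s$ we define a $\Gamma$-invariant Riemannian metric on $U_s$ by
\[
	g_{(x,m)}\bigl((v,v'),(v,v')\bigr)=\langle A_m^{-1}v,v\rangle+\beta|v'|^2 .
\]

\begin{lemma}\label{lem:trace}
For suitable $\eta$ and $\beta$ we have $\tr_\Lambda\Lcal_Wg\le-1/2$ for every $2$-plane $\Lambda$ at every point of $K$.
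\end{lemma}

\begin{proof}
By Lemma \ref{lem:truncation} we can choose $\eta$ so that $\langle A_m\hat f,\hat f\rangle\le1.2$ for all $(\mu,m)\in K$ and all $1$-Lipschitz $f$. Fix $(\mu,m)\in K$, and write $T=(T_1,T_2)$ and $\Psi=T_2(\mu,m)$. The map $T$ depends only on the first variable, and by Proposition \ref{prop:target}(b),
\[
	dT_1(v)=\sum_E\Psi_{ab}\langle v,\hat f_{ab}\rangle\,\xi_{ab}.
\]
Put $w=A_m^{-1}v$, $G(v)=\langle w,v\rangle$ and $\Bcal(v)=\sum_E\Psi_{ab}\langle v,\hat f_{ab}\rangle^2$. The derivative of $A_m$ along $W$ is $Q_\Psi-Q_m$, so
\[
	(\Lcal_WG)(v)=-2G(v)+2\langle w,dT_1(v)\rangle-\langle Q_\Psi w,w\rangle+\langle Q_mw,w\rangle.
\]
Now $2\langle w,dT_1(v)\rangle\le\langle Q_\Psi w,w\rangle+\Bcal(v)$ and $\langle Q_mw,w\rangle\le G(v)$. Hence $\Lcal_WG\le-G+\Bcal$.

The Lie derivative of the second summand of $g$ is
\[
	2\beta\langle v',dT_2(v)-v'\rangle\le-\beta|v'|^2+\beta|dT_2(v)|^2\le-\beta|v'|^2+C\beta G(v),
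\]
with $C$ independent of $\beta$. Altogether,
\[
	\Lcal_Wg\le-(1-C\beta)g+\Bcal.
\]
The covector $\langle\cdot,\hat f_{ab}\rangle$ has squared $g$-norm $\langle A_m\hat f_{ab},\hat f_{ab}\rangle\le1.2$. So $\tr_\Lambda\Bcal\le1.1\cdot1.2=1.32$, and it suffices to take $\beta$ small.
\end{proof}

We fix these $\eta$ and $\beta$. From now on $H$ carries the equivalent invariant norm given by $\eta^{-1}|v|^2+\beta|v'|^2$. We use this norm to define $U_s$, and we decrease $r_0$ accordingly. Its inner product is related to $g$ by
\begin{equation}\label{eq:J}
	\langle\cdot,\cdot\rangle=g_\bx\bigl((I+J_\bx)\,\cdot\,,\cdot\bigr),\qquad J_{(x,m)}=\eta^{-1}Q_m\oplus0,
\end{equation}
and the operators $J_\bx$ are compact.

\begin{lemma}\label{lem:contractible}
For $0<s\le r_0$, every compact subset of $U_s$ is contractible in $U_s$.
\end{lemma}

\begin{proof}
Let $\bx(t)$ be an integral curve of $W$ starting in $U_s$. Let $\bp(t)$ solve $\bp'=T(\bx(t))-\bp$, where $\bp(0)\in K$ is nearest to $\bx(0)$. Then
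\[
	\bx(t)-\bp(t)=e^{-t}(\bx(0)-\bp(0)).
\]
Suppose that $\bp(t_0)\in K$. For $t$ slightly larger than $t_0$, the point $\bp(t)$ is an average of $\bp(t_0)$ and of values of $T$ at points within distance $r_0$ of $\bp(t_0)$. So $\bp(t)\in K$ by \eqref{eq:star}. As $K$ is closed, $\bp(t)$ stays in $K$. Hence the forward flow of $W$ is complete and preserves $U_s$.

Write $\bp(t)=(\mu_t,m_t)$ and $b(t)=\mu_t(|\cdot|)$. By Proposition \ref{prop:target}(d), we have $b'\le-L/2$ while $b\ge L$. When $b<L$ we have $b'=-b$ and $T(\bx(t))=(\one_e,0)$. Since $b(0)$ is bounded on compact subsets of $U_s$, the flow converges to $(\one_e,0)\in K$ uniformly on such subsets. It therefore moves them into a ball contained in $U_s$.
\end{proof}

\section{Proof of Theorem \ref{th:field}}\label{sec:finite}

We construct a compact domain $N$ in some $\R^n$, with a Riemannian metric, such that $\pi_1(N)=\Gamma$, $\wt N$ is contractible, and $\wt N$ carries an expanding field. Lemma \ref{lem:expanding} and a rescaling of the field then prove the theorem. If $\Gamma$ is trivial we take a Euclidean ball and the radial field. Otherwise $\Gamma$ is infinite, and we use the model of Section \ref{sec:Hilbert}.

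\smallskip\noindent{\bf Step 1: finite dimensional submanifolds.}
By the theorem of Eells and Elworthy \cite{EE}, every separable metrizable smooth manifold modelled on $\ell^2$ is diffeomorphic to an open subset of $\ell^2$. Applying it to $U_{s}/\Gamma$ for a small $s$, we obtain a local diffeomorphism $j$ from a uniform neighbourhood of $K$ to $\ell^2$ whose fibres are the $\Gamma$-orbits. Since $K/\Gamma$ is compact, there is a fixed radius such that $j$ is a chart on every ball of this radius centred in $K$. We may assume that the derivatives of these charts and their inverses up to order three are uniformly bounded. Let $s_0>0$ be small compared to this radius.

The following three subsets of $\ell^2$ are relatively compact:
\[
	j(K),\qquad\{dj_\bp W(\bp):\bp\in K\},\qquad\{dj_\bp J_\bp v:\bp\in K,\ |v|\le1\}.
\]
For the second set, note that by \eqref{eq:star} a translation takes both $\bp$ and $T(\bp)$ into $K_e$. For the third, use the compactness of $J_\bp$ and its continuous dependence on $\bp$. Hence, given $\epsilon>0$, all three sets lie within distance $\epsilon$ of the coordinate subspace $\R^n\subset\ell^2$ for some $n\ge3$. Put
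\[
	Y=j^{-1}(\R^n)\cap U_{s_0},\qquad\psi=\dist(\cdot,K)|_Y.
\]
Then $Y$ is a $\Gamma$-invariant $n$-dimensional submanifold, and $Y/\Gamma$ is an open subset of $\R^n$. For $s<s_0$ the set $\{\psi\le s\}/\Gamma$ is closed and bounded in $\R^n$, hence compact.

We give $Y$ the metric induced by $g$. Along $Y$, write $W=V+W^\perp$ with $V$ tangent and $W^\perp$ $g$-orthogonal to $Y$. Below, $C$ denotes constants independent of $n$, $\epsilon$ and $s_0$. The second fundamental form $\mathrm{II}$ of $Y$ is bounded by $C$. Indeed, $Y$ is linear in the charts $j$, and the Christoffel symbols of $g$ in these charts are uniformly bounded.

\smallskip\noindent{\bf Step 2: estimates.}
Let $\bx\in Y$ and $s=\psi(\bx)$, and let $\bp\in K$ be nearest to $\bx$. We have $T_\bx Y=dj_\bx^{-1}(\R^n)$ and $dj_\bx(\bx-\bp)=j(\bx)-j(\bp)+O(s^2)$. The choice of $n$ therefore gives
\begin{equation}\label{eq:three}
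\begin{gathered}
	|W^\perp(\bx)|\le C(s+\epsilon),\qquad\dist(\bx-\bp,T_\bx Y)\le C(s^2+\epsilon),\\
	\dist(J_\bx(\bx-\bp),T_\bx Y)\le Cs(s+\epsilon).
\end{gathered}
\end{equation}
For $v\in T_\bx Y$ we have
\[
	(\Lcal_Vg)(v,v)=(\Lcal_Wg)(v,v)+2g\bigl(W^\perp,\mathrm{II}(v,v)\bigr).
\]
The tensor $\Lcal_Wg$ at $\bx$ differs from its value at $\bp$ by at most $Cs$. If $s_0$ and $\epsilon$ are small, Lemma \ref{lem:trace} and \eqref{eq:three} give
\begin{equation}\label{eq:traceY}
	\tr_\Lambda\Lcal_Vg\le-1/4\quad\text{for all $2$-planes $\Lambda$ tangent to $Y$}.
\end{equation}

Assume now that $s\ge\sqrt\epsilon$. Since $W^\perp$ is $g$-orthogonal to $Y$, \eqref{eq:J} and \eqref{eq:three} give
\[
	|\langle\bx-\bp,W^\perp\rangle|=\bigl|g\bigl((I+J_\bx)(\bx-\bp),W^\perp\bigr)\bigr|\le Cs^3.
\]
Let $\bx(t)$ be the integral curve of $V$ with $\bx(0)=\bx$. By \eqref{eq:star}, the point $\bp_t=\bp+t(T(\bx)-\bp)$ lies in $K$ for $0\le t\le1$, and
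\[
	\bx(t)-\bp_t=(1-t)(\bx-\bp)-tW^\perp+o(t).
\]
So the upper right derivative of $\psi$ along $V$ is at most $-s+Cs^2$. For small $s_0$ we obtain, in this sense,
\begin{equation}\label{eq:Lyapunov}
	V\psi\le-\psi/2\quad\text{on }\{\psi\ge\sqrt\epsilon\}.
\end{equation}

\smallskip\noindent{\bf Step 3: the manifold $N$.}
Fix $s_0$ as required above and put $r=s_0/4$. Let $s_1=r/(2C_1)$, where the large constant $C_1$ will be specified in Step 4. Choose $\epsilon<s_1^2/4$ and the corresponding $n$.

The function $\psi$ is invariant and Lipschitz, so it descends to $Y/\Gamma\subset\R^n$. The local push-forwards of $V$ to $Y/\Gamma$, over all sheets, are uniformly bounded in $C^1$. Each of them satisfies \eqref{eq:Lyapunov} almost everywhere. Convolution in $\R^n$ with a kernel of small support therefore yields a smooth invariant function $\psi_1$ near $\{\psi\le2r\}$ with
\[
	|\psi_1-\psi|<r/2,\qquad V\psi_1\le-r/8\ \text{ on }\{r/2\le\psi\le2r\}.
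\]
Set $\wt N=\{\psi\le2r,\ \psi_1\le r\}$ and $N=\wt N/\Gamma$. Then
\[
	\{\psi\le r/2\}\subset\wt N\subset\{\psi<3r/2\},
\]
and $N$ is a smoothly bounded compact subset of $\R^n$. The field $V$ points uniformly inwards along $b\wt N$, and it is bounded together with $\nabla V$. In view of \eqref{eq:traceY}, the field $X=-V$ has all the properties of an expanding field.

\smallskip\noindent{\bf Step 4: contractibility.}
Let $\pi_n:\ell^2\to\R^n$ be the orthogonal projection. For $\bx\in U_{s_1}$ we have
\[
	|\pi_nj(\bx)-j(\bx)|\le C(s_1+\epsilon).
\]
Hence there is a unique point $P(\bx)\in Y$ near $\bx$ with $j(P(\bx))=\pi_nj(\bx)$. If $C_1$ is large enough, it satisfies $\psi(P(\bx))\le C_1s_1=r/2$. So $P:U_{s_1}\to\wt N$ is a continuous map which is the identity on $Y\cap U_{s_1}$. In particular, $\wt N$ is nonempty.

By \eqref{eq:Lyapunov}, the flow of $V$ moves any compact subset of $\wt N$, within $\wt N$, into $Y\cap U_{s_1}$. By Lemma \ref{lem:contractible}, the resulting set contracts in $U_{s_1}$. Composing this contraction with $P$ gives a contraction in $\wt N$. Thus $\wt N$ is connected and all its homotopy groups vanish. It is therefore contractible, and it is the universal cover of $N$. This completes the proof of Theorem \ref{th:field}. \qed

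\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

The implication (b)$\Rightarrow$(c) follows from Proposition \ref{prop:criteria}.

\begin{proof}[Proof of {\rm (a)$\Rightarrow$(b)}]
The group $\Gamma=\pi_1(M)$ is torsion-free, since $M$ is aspherical and finite dimensional. Let $N\subset\R^n$ and the expanding field $X$ be as in Section \ref{sec:finite}. Choose a homotopy equivalence $F:N\to M$, and let $\Ecal=F^*TM\oplus\R^q$, where $q\ge\dim M+3$. Give $\Ecal$ a fibre metric and a compatible connection. On the total space use the metric $g_\beta$ which equals $g$ horizontally and $\beta^2$ times the fibre metric vertically.

On the universal cover, let $X'$ be the horizontal lift of $X$ plus $a$ times the radial field of the fibres, where $a>0$. On the unit disc bundle, in $g_\beta$-orthonormal frames,
\[
	\Lcal_{X'}g_\beta=(\Lcal_Xg)\oplus2aI+O(\beta).
\]
The error consists of the mixed terms, which come from the curvature of the connection. Taking first $a$ large and then $\beta$ small makes $\dv_\Lambda X'$ uniformly positive on all $2$-planes.

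Let $\varrho:N\to[0,1]$ be a nonincreasing function of the distance to $bN$, supported in a thin collar, which equals $1$ on $bN$ and has negative derivative where $\varrho\ge1/2$. Then
\[
	N'=\{(x,w)\in\Ecal:\varrho(x)+|w|^2\le1\}
\]
is the disc bundle with its corners rounded. The function $X'(\varrho+|w|^2)=X\varrho+2a|w|^2$ is uniformly positive on $b\wt{N'}$, so $X'$ is expanding. By Lemma \ref{lem:expanding} and Proposition \ref{prop:criteria}, $N'$ has a convex metric with complete hyperbolic interior.

It remains to identify $N'$, which we do by Mazur's argument \cite{Maz}. Embed $M$ in the interior of $N'$ by a homotopy inverse of $N'\to N\to M$. Since $TN$ is trivial, the normal bundle is stably trivial. Its rank $k=n+q$ exceeds $\dim M$, so it is trivial. Thus $M$ has a closed neighbourhood $M\times\overline\B{}^k$ in $\mathring N'$. The closure of its complement and both boundary components of this closure have fundamental group $\Gamma$, because $k,q\ge3$. By excision and duality, the closure is an $h$-cobordism, of dimension at least six. The Whitehead group of a torsion-free hyperbolic group vanishes \cite{BLR}. The $s$-cobordism theorem now gives $N'\cong M\times\overline\B{}^k$.
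\end{proof}

For the remaining implication we need to pass from a Schwarz lemma to a linear isoperimetric inequality. For holomorphic discs, a result of this kind is due to Duval \cite{Du}.

\begin{lemma}\label{lem:isoperimetric}
Let $f$ be a conformal harmonic map, smooth on $\overline\D$, into a manifold of sectional curvature at most $\kappa>0$. If $\|df_z\|\le C_0/(1-|z|^2)$ on $\D$, then the area of $f$ is at most $C(\kappa,C_0)$ times the length of $f|_{b\D}$.
\end{lemma}

\begin{proof}
Let $\lambda=|f_x|$ and $a=\int_\D\lambda^2$. The Gauss equation gives $\Delta\log\lambda\ge-\kappa\lambda^2$ where $\lambda>0$. Let $w\ge0$ solve $\Delta w=-\kappa\lambda^2$ with $w=0$ on $b\D$. Put $\tau=2\kappa C_0^2$ and $u=\min\{w,\tau\}$. Hardy's inequality $\int_\D u^2(1-|z|^2)^{-2}\le\int_\D|\nabla u|^2$ gives
\[
	\tau^2\int_{\{w\ge\tau\}}\lambda^2\le C_0^2\int_\D|\nabla u|^2=C_0^2\kappa\int_\D u\lambda^2\le\tfrac12\tau^2a.
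\]
So at least half of the area lies over $\{w<\tau\}$.

The function $\log\lambda-w$ is subharmonic, hence so is $(\lambda e^{-w})^{1/2}$. By the Hardy--Littlewood maximal theorem in $L^2$, the radial maximal function $\lambda^*$ of $\lambda e^{-w}$ satisfies $\int_{b\D}\lambda^*\le C\int_{b\D}\lambda$. Therefore
\[
	\frac a2\le\int_0^{2\pi}\!\!\int_0^1\min\Bigl\{e^\tau\lambda^*(\theta),\frac{C_0}{1-r}\Bigr\}^2dr\,d\theta
	\le2C_0e^\tau\int_{b\D}\lambda^*\le C\int_{b\D}\lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm (c)$\Rightarrow$(a)}]
Let $N$ be compact and convex, with no entire minimal surface.

We first show that $N$ is aspherical; for closed $N$ this is in \cite{SU}. Embed a neighbourhood of $N$ in $N^+$ isometrically in a closed manifold. The harmonic map flow of a smooth map $S^2\to N$ stays in $N$, by the maximum principle applied to the function $\varphi$ in \eqref{eq:phi}. By Struwe's theorem \cite{St}, the flow is smooth for all time and subconverges in $W^{1,2}$ to a harmonic map, unless rescalings of it converge to a nonconstant harmonic sphere. Harmonic spheres are conformal, so all harmonic spheres in $N$ are constant. Hence the flow is global and its energy decreases to zero.

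Suppose that $q\ge2$ is minimal with $\pi_q(N)\ne0$. By the Hurewicz theorem there is a smooth map $S^{q-2}\times S^2\to\wt N$ which is nonzero on $H_q$; for $q=2$ we replace the first factor by a point. Apply the flow to each sphere of this family. The solutions depend continuously on the parameter, so their energies tend to zero uniformly by Dini's theorem. By the small energy estimate for the flow, their diameters also tend to zero uniformly. The map is thus homotopic to one which factors through $S^{q-2}$, a contradiction.

Next let $\gamma$ be a smooth Jordan curve in $\wt N$. The universal cover of $N^+$ is complete and has bounded geometry. By Morrey's solution of the Plateau problem \cite{Mo}, $\gamma$ bounds a conformal harmonic disc in this cover, and the disc is smooth up to the boundary \cite{HH}. The maximum principle for $\varphi$ shows that it lies in $\wt N$. By Proposition \ref{prop:criteria}(ii) and Lemma \ref{lem:isoperimetric}, its area is at most a fixed multiple of the length of $\gamma$. Since $\dim N\ge3$, every Lipschitz loop can be approximated by smooth Jordan curves. So $\wt N$ satisfies a linear isoperimetric inequality, and $\pi_1(N)$ is Gromov hyperbolic; see \cite{Gr87} and \cite[Chapter III.H.2]{BH}.
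\end{proof}

Theorem \ref{th:groups} follows from Section \ref{sec:finite}, Lemma \ref{lem:expanding}, Proposition \ref{prop:criteria} and the implication (c)$\Rightarrow$(a).

To prove Corollary \ref{cor:SP}, take $N=M\times\overline\B{}^k$ with the metric from Theorem \ref{th:main}(b). Then $N^+$ is diffeomorphic to $\mathring M\times\R^k$. After multiplying its metric by $C_0^{-2}$, Proposition \ref{prop:criteria}(ii) says that conformal harmonic discs decrease the Poincar\'e metric $|dz|/(1-|z|^2)$. The statement for other hyperbolic surfaces follows by passing to their universal covers.

\smallskip
Our proof gives no bound on $k$. For closed $3$-manifolds no stabilization is needed, since by geometrization condition (a) gives a metric of constant negative curvature. In higher dimensions the following question remains open.

\begin{problem}\label{prob:closed}
Does every closed aspherical manifold with Gromov hyperbolic fundamental group carry a Riemannian metric without entire minimal surfaces? Must the universal cover of a closed manifold with such a metric be diffeomorphic to a Euclidean space?
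\end{problem}

\end{document}
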